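\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
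\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Fried conjecture in even dimension]{The Fried conjecture on even dimensional locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ruelle zeta function of a compact locally symmetric orbifold of even dimension and arbitrary rank, twisted by an arbitrary flat vector bundle. We show that it is meromorphic and satisfies an explicit functional equation. Its order at zero is half the dimension times the Euler characteristic, and its leading coefficient is given by the Ray-Singer metric of the unit sphere bundle. This proves the Fried conjecture for acyclic unitary twists and, up to sign, for all acyclic twists, and removes the parity assumption from a theorem of Shen and Yu. We also show that in odd dimension the conjecture does not extend to all acyclic twists: it fails for certain non unitary characters of a closed hyperbolic $3$-manifold.
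\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fried \cite{F86a} discovered that on a closed odd dimensional hyperbolic manifold, the Ruelle zeta function of an acyclic unitarily flat vector bundle is regular at zero, and that its value there is the square of the analytic torsion. He conjectured \cite{F87} that such an identity holds much more generally.

For locally symmetric spaces of odd dimension, the conjecture was proved by Shen \cite{S18}, after work of Moscovici and Stanton \cite{MS}. Shen and Yu \cite[Theorem 0.4]{SY} extended it to orbifolds. For non unitary twists, the leading term at zero was related to the flat Laplacian by M\"uller \cite{M20} and Spilioti \cite{Sp} on hyperbolic manifolds, and by Shen \cite{S20a} on all odd dimensional locally symmetric orbifolds. Fried's identity is known there for twists close to an acyclic unitary one, and for admissible twists \cite{S20b}.

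In \cite{S18,SY}, even dimensions are set aside as trivial. For manifolds this is justified: either the zeta function is identically $1$, or the Euler characteristic is nonzero and no flat bundle is acyclic. On orbifolds, however, acyclic flat bundles exist. If they are unitary, their analytic torsion is $1$ by \cite[Proposition 4.6]{SY}, but the zeta value need not be $1$ (Example \ref{ex:1}). The relevant invariant is the torsion of the unit sphere bundle. This was found in dimension two by Fried \cite{F86b}, and B\'enard, Frahm and Spilioti \cite{BFS} treated arbitrary twists in that dimension.

In higher even dimension, the results known to us concern manifolds. For rank one, Juhl \cite{J} and Bunke and Olbrich \cite{BO} obtained the order at zero and the functional equation. For higher rank, Deitmar \cite{D00,D22} continued the Selberg and Ruelle functions attached to a cuspidal parabolic subgroup, also with non unitary twists.

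In this article we settle the even dimensional case for all ranks, all cocompact lattices and all twists, and we show that no such statement holds in odd dimension.

\subsection{The functional equation}
Let $G$ be a linear connected real reductive group with maximal compact subgroup $K$ and Cartan decomposition $\fg=\fp\oplus\fk$. Let $B$ be a nondegenerate symmetric form on $\fg$, invariant under $G$ and the Cartan involution, positive on $\fp$ and negative on $\fk$. It defines a metric on $X=G/K$. Put $m=\dim X>0$. Let $\Gamma\subset G$ be discrete and cocompact, acting effectively on $X$, and let $Z=\Gamma\backslash X$. Let $F$ be the flat orbifold vector bundle defined by an arbitrary representation $\rho:\Gamma\to\mathrm{GL}_r(\bC)$. We write $\chi=\sum_i(-1)^i\dim H^i(Z,F)$.

Let $[\Gamma_e]$ and $[\Gamma_+]$ be the sets of elliptic and non elliptic conjugacy classes of $\Gamma$. The closed geodesics in a class $[\gamma]\in[\Gamma_+]$ have a common length $l_{[\gamma]}$ and form an orbifold $B_{[\gamma]}$. Let $\chi_\gamma$ be the orbifold Euler characteristic of $\mathbb S^1\backslash B_{[\gamma]}$ divided by its multiplicity. For $[\gamma]\in[\Gamma_e]$, let $\chi_\gamma$ be the same quantity for the corresponding stratum of $Z$ (see \eqref{eq:chi}). Put $A_\gamma=\chi_\gamma\Tr[\rho(\gamma)]$. The dynamical zeta function of \cite{SY} is
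\begin{equation}\label{eq:R}
R_\rho(\sigma)=\exp\Big(\sum_{[\gamma]\in[\Gamma_+]}A_\gamma e^{-\sigma l_{[\gamma]}}\Big).
\end{equation}

Let $\nu\geq1$ be a common multiple of the orders of the elliptic elements of $\Gamma$. If $G$ and $K$ have the same complex rank, let $\Phi_n$ be the set of noncompact roots of a maximal torus of $K$. Otherwise put $\Phi_n=\varnothing$. For each length $\ell$ of an element of $\Phi_n$, the sum $\xi_\ell=\sum_{\beta\in\Phi_n,|\beta|=\ell}e^\beta$ is a virtual character of $K$. Set
\begin{equation}\label{eq:N}
N_\ell(n)=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\,\xi_\ell(\gamma^n),\qquad
c_X=\prod_{\beta\in\Phi_n/\pm}\frac{2\pi}{|\beta|}.
\end{equation}
The numbers $N_\ell(n)$ are integers by \eqref{eq:cells} below.

\begin{thm}\label{thm:1}
Assume that $m$ is even. The series in \eqref{eq:R} converges absolutely for $\mathrm{Re}\,\sigma\gg1$, and $R_\rho$ extends meromorphically to $\bC$. Moreover,
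\begin{equation}\label{eq:FE}
R_\rho(\sigma)R_\rho(-\sigma)=(-1)^{m\chi/2}\prod_\ell\prod_{n=0}^{\nu-1}\Big(2\sin\frac{\pi(n\ell+\sigma)}{\nu\ell}\Big)^{N_\ell(n)}.
\end{equation}
\end{thm}

The proof uses the trace formula and Bismut's formula for orbital integrals. As in \cite{MS,S18}, we need virtual representations of $K$ which isolate the relevant closed geodesics. Those used in \cite{S18,SY} require the ranks of $G$ and $K$ to differ by one. We construct instead one representation for each pair formed by a noncompact root and a Weyl chamber. The elliptic terms of the resulting Selberg zeta functions are complicated, but the Weyl denominator formula makes their sum collapse.

\subsection{The value at zero}
Let $SZ$ be the unit sphere bundle of $Z$, and denote the pull-back of $F$ still by $F$. Since $SZ$ is an oriented orbifold of odd dimension, the Ray-Singer metric $\|\cdot\|^\RS$ on $\det H^\cdot(SZ,F)$ does not depend on the metrics on $SZ$ and $F$ \cite[Corollary 4.9]{SY}. When $m$ is even, the Gysin sequence gives
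\begin{equation}\label{eq:gysin}
\det H^\cdot(SZ,F)\simeq\det H^\cdot(Z,F)\otimes\big(\det H^\cdot(Z,F)\big)^{-1}=\bC .
\end{equation}
Let $\one$ be the element, defined up to sign, which corresponds to $1$. If $H^\cdot(Z,F)=0$, then $H^\cdot(SZ,F)=0$, and $\|\one\|^\RS$ is the analytic torsion $T(SZ,F)=\prod_i\det(\Box|_{\Omega^i})^{(-1)^ii/2}$.

\begin{thm}\label{thm:2}
Assume that $m$ is even. For every $\rho$ there is $C_\rho\in\bR\setminus\{0\}$ such that, as $\sigma\to0$,
\begin{equation}\label{eq:lead}
R_\rho(\sigma)=C_\rho\,\sigma^{m\chi/2}\big(1+\mathcal O(\sigma)\big),\qquad |C_\rho|=\frac{c_X^{\,\chi}}{\|\one\|^\RS}.
\end{equation}
Moreover,
\begin{equation}\label{eq:tors}
\log\|\one\|^\RS=\frac12\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{n=1}^{\nu-1}\big(m-\Tr^\fp[\Ad(\gamma^n)]\big)\log\Big(2\sin\frac{\pi n}{\nu}\Big),
\end{equation}
where $\gamma$ is first conjugated into $K$. In particular, if $H^\cdot(Z,F)=0$, then $R_\rho$ is regular at zero and
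\begin{equation}\label{eq:fried}
R_\rho(0)=\pm\,T(SZ,F)^{-1}.
\end{equation}
If in addition $\rho$ is unitary, the sign in \eqref{eq:fried} is $+$.
\end{thm}

The exponent $-1$ is the one predicted by Fried, since the stable bundle has odd rank. For general $\rho$, we express the sign of $C_\rho$ by spectral multiplicities (Proposition \ref{prop:sign}), as was done in dimension two in \cite{BFS}. Together with \cite[Theorem 0.4]{SY}, Theorem \ref{thm:2} proves the Fried conjecture for acyclic unitary $\rho$ in every dimension.

\subsection{Non unitary twists in odd dimension}
One may now ask whether $|R_\rho(0)|=T(Z,F)^2$ for every acyclic $\rho$ when $m$ is odd. The flat Laplacian of an acyclic bundle can have a kernel, but in the examples discussed in \cite{M20} this identity still holds. The answer is nevertheless negative.

\begin{thm}\label{thm:3}
There are a closed oriented hyperbolic $3$-manifold $Z$ and acyclic characters $\rho_j:\pi_1(Z)\to\bC^*$ tending to the trivial one, with the following properties. The torsions $T(Z,F_j)$ stay in a compact subset of $(0,\infty)$, and for each $j$, either $R_{\rho_j}$ has a pole at zero or $|R_{\rho_j}(0)|<1/j$.
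\end{thm}

Becker and Lawton \cite{BL} recently found counterexamples with unitary characters and non hyperbolic metrics. Their argument also uses a small spectral value crossing zero near the trivial character, and also ends with an alternative. In Theorem \ref{thm:3} the metric is hyperbolic and fixed. We do not determine which of the two cases occurs.

\subsection{Organisation of the article}
Section \ref{S1} collects the results on the trace formula that we use. In Section \ref{S2}, we construct the virtual representations and evaluate their orbital integrals. In Section \ref{S3}, we prove Theorem \ref{thm:1} and determine the sign of $C_\rho$. In Section \ref{S4}, we compute the Ray-Singer metric of a sphere bundle and prove Theorem \ref{thm:2}. Section \ref{S5} contains the proof of Theorem \ref{thm:3}.

\subsection{Notation}
We identify a virtual representation of $K$ with its character, and we extend traces and multiplicities linearly to virtual representations. On a Euclidean space $V$, we write $g_t(H)=(2\pi t)^{-\dim V/2}e^{-|H|^2/2t}$. The difference between the complex ranks of $G$ and $K$ is denoted by $\delta(G)$. It has the same parity as $m$.

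\section{Preliminary}\label{S1}
This section fixes notation and states known results. Subsection \ref{s11} concerns the weights $\chi_\gamma$, subsection \ref{s12} the trace formula, and subsection \ref{s13} Bismut's formula.

\subsection{Conjugacy classes}\label{s11}
We follow \cite[Section 5]{SY}. Each $\gamma\in\Gamma$ is conjugate in $G$ to $e^ax$, with $a\in\fp$, $x\in K$ and $\Ad(x)a=a$. It is elliptic if $a=0$; otherwise $l_{[\gamma]}=|a|$. These lengths have a positive lower bound. When only the conjugacy class in $G$ matters, we assume $\gamma=e^ax$.

Let $\fz(\gamma)=\fp(\gamma)\oplus\fk(\gamma)$ be the Lie algebra of the centralizer of $\gamma$, and let $X(\gamma)$ be its symmetric space. Let $v_\gamma$ be the volume of the quotient of $X(\gamma)$ by the centralizer of $\gamma$ in $\Gamma$, divided by the order of the kernel of this action. Let $\fg_\gamma=\fp_\gamma\oplus\fk(\gamma)$ be the orthogonal space to $a$ in $\fz(\gamma)$, and let $e_\gamma$ be the constant density of the Euler form of the symmetric space of $\fg_\gamma$. It vanishes unless $\fg_\gamma$ and $\fk(\gamma)$ have the same rank. By definition in the elliptic case, and by \cite[Proposition 5.9]{SY} otherwise,
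\begin{equation}\label{eq:chi}
\chi_\gamma=v_\gamma e_\gamma\quad(a=0),\qquad \chi_\gamma=v_\gamma e_\gamma/|a|\quad(a\neq0).
\end{equation}

By Selberg's lemma, $\Gamma$ has a torsion free normal subgroup $\Gamma'$ of finite index. Put $Y=\Gamma'\backslash X$ and $L=\Gamma/\Gamma'$. We regard $F$ as an $L$-equivariant flat bundle on $Y$. Stabilizers in $L$ of points of $Y$ are identified, up to conjugation, with subgroups of $K$. For a class function $\varphi$ on $K$,
\begin{equation}\label{eq:cells}
\begin{aligned}
\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\varphi(\gamma)
&=\frac1{|L|}\sum_{g\in L}\sum_{Y'\subset Y^g}\chi(Y')\Tr^F[g]\,\varphi(g)\\
&=\sum_{c}\frac{(-1)^{\dim c}}{|L_c|}\sum_{g\in L_c}\Tr^F[g]\,\varphi(g).
\end{aligned}
\end{equation}
Here $Y'$ runs over the components of the fixed point set $Y^g$. In the last sum, $c$ runs over the orbits of simplices of an invariant triangulation in which the stabilizer $L_c$ fixes $c$ pointwise. The first equality is the Gauss-Bonnet-Chern formula, because $\coprod_gY^g=\Gamma'\backslash\{(\gamma,y)\in\Gamma\times X:\gamma y=y\}$. The second is obtained by counting simplices. In particular, \eqref{eq:cells} is an integer if $\varphi$ is a virtual character, and it equals $\chi$ if $\varphi=1$.

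If $m$ is even and $\delta(G)\neq0$, then $\delta(G)\geq2$ and all the $e_\gamma$ vanish. In that case $R_\rho=1$ and $\chi=0$, so Theorem \ref{thm:1} is immediate.

\subsection{The trace formula}\label{s12}
For a representation $\tau$ of $K$, let $C_\tau$ be the Casimir operator acting on the $L$-invariant sections over $Y$ of the associated bundle twisted by $F$. Its sign is chosen so that it is a generalized Laplacian, which in general is not self-adjoint. Its spectrum is discrete, and its generalized eigenspaces have finite dimensions $m_\tau(z)$, $z\in\bC$. High powers of its resolvent are of trace class, and their traces are sums over the spectrum (see \cite[Section 3]{M20}).

Let $O_\gamma(\tau,t)$ be the orbital integral of the heat kernel of $C_\tau/2$ on $X$. By \cite[Theorem 5.4]{SY} for unitary $\rho$, and by \cite[Theorem 7.1]{S20a} in general, there are $c,C>0$ such that for $t>0$,
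\begin{gather}
\Tr\big[e^{-tC_\tau/2}\big]=\sum_{[\gamma]}v_\gamma\Tr[\rho(\gamma)]\,O_\gamma(\tau,t),\label{eq:STF}\\
\sum_{[\gamma]\in[\Gamma_+]}v_\gamma\big|\Tr[\rho(\gamma)]\,O_\gamma(\tau,t)\big|\leq Ce^{-c/t+Ct}.\label{eq:bound}
\end{gather}

\subsection{Bismut's formula}\label{s13}
Let $\fz_0=\fp_0\oplus\fk_0$ be the centralizer of $a$, and let $\fz_0^\perp$ be its orthogonal space. Let $\fz_1=\fp_1\oplus\fk_1$ be the orthogonal space to $\fz(\gamma)$ in $\fz_0$. Put $D_\gamma=|\det(1-\Ad(\gamma))|_{\fz_0^\perp}|^{1/2}$. Let $\varrho$ be the half sum of a system of positive roots of $\fg_\bC$. By \cite[Theorem 6.1.1]{B}, with the constant rewritten by Kostant's strange formula,
\begin{equation}\label{eq:Bis}
O_\gamma(\tau,t)=\frac{e^{-|a|^2/2t-t|\varrho|^2/2}}{D_\gamma(2\pi t)^{\dim\fz(\gamma)/2}}\int_{\fk(\gamma)}J_\gamma(U)\,\tau(xe^{-iU})\,e^{-|U|^2/2t}dU,
\end{equation}
where, with determinants taken for the adjoint action,
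\begin{equation}\label{eq:J}
J_\gamma(U)=\frac{\widehat A(i\ad U|_{\fp_\gamma})}{\widehat A(i\ad U|_{\fk(\gamma)})}\,
\frac1{\det(1-xe^{-iU})|_{\fp_1}}\left[\frac{\det(1-xe^{-iU})|_{\fz_1}}{\det(1-x)|_{\fz_1}}\right]^{1/2}.
\end{equation}
The square root is the analytic one which equals $1$ at $U=0$.

\section{Orbital integrals in the equal rank case}\label{S2}
In this section and the next, $\delta(G)=0$. We define two families of virtual representations in subsection \ref{s21}. We reduce \eqref{eq:Bis} to an integral over a Cartan subalgebra in subsection \ref{s22}, and we evaluate it in subsection \ref{s23}.

\subsection{Auxiliary virtual representations of $K$}\label{s21}
Let $T\subset K$ be a maximal torus. We identify $i\ft$ with its dual by $B$. Let $\Phi=\Phi_c\sqcup\Phi_n$ be the compact and noncompact roots, and let $W_K\subset W$ be the Weyl groups of $\Phi_c$ and $\Phi$. For a root $\beta$, put $\hb=\beta/|\beta|$ and let $s_\beta$ be the reflection. Given a positive system $\Phi^+$ and $\lambda=w\varrho$, put $\epsilon(\lambda)=\det w$ and
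\begin{equation}\label{eq:u}
u_\lambda=\frac{\epsilon(\lambda)e^{\lambda-\varrho}}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})}=\prod_{\alpha\in\Phi,\ \langle\alpha,\lambda\rangle>0}(1-e^{-\alpha})^{-1}.
\end{equation}
Neither the set $W\varrho$ nor $u_\lambda$ depends on $\Phi^+$, and $wu_\lambda=u_{w\lambda}$.

The group $W_K$ acts freely on
\[
\cP=\{(\beta,\lambda)\in\Phi_n\times W\varrho:\langle\beta,\lambda\rangle>0\},
\]
and it commutes with the involution $\iota(\beta,\lambda)=(-\beta,s_\beta\lambda)$. No $W_K$-orbit is stable under $\iota$. Otherwise, since $\lambda$ is regular, we would have $s_\beta\in W_K$, whereas the reflections in $W_K$ come from compact roots. We choose one orbit in each pair $\{\omega,\iota\omega\}$ and denote by $\Omega$ the set of chosen orbits. The numbers
\[
c_\omega=\langle\lambda,\hb\rangle>0,\qquad\ell_\omega=|\beta|,\qquad n_\omega=2c_\omega/\ell_\omega\in\bZ
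\]
do not depend on $(\beta,\lambda)\in\omega\cup\iota\omega$.

Put $D=\prod_{\beta\in\Phi_n}(1-e^\beta)$. For $\omega\in\Omega$, and for $\mu$ in the translate of the root lattice by $\varrho$, set
\begin{equation}\label{eq:tau}
\tau_\omega=\sum_{(\beta,\lambda)\in\omega}\frac{D\,u_\lambda}{1-e^\beta},\qquad
\eta_\mu=D\,\frac{\sum_{w\in W_K}\det(w)e^{w\mu-\varrho}}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})}.
\end{equation}
If we choose $\Phi^+$ to contain $\beta$, then
\begin{equation}\label{eq:f}
\frac{D\,u_\lambda}{1-e^\beta}=\epsilon(\lambda)e^{\lambda-\varrho}\,\frac{\prod_{\alpha\in\Phi_n^+\setminus\{\beta\}}(1-e^\alpha)}{\prod_{\alpha\in\Phi_c^+}(1-e^{-\alpha})}.
\end{equation}
Hence $\tau_\omega$ is a virtual character of $K$, by Weyl's character formula. The same argument applies to $\eta_\mu$, which is the usual symbol of a twisted Dirac operator.

\subsection{Reduction to a Cartan subalgebra}\label{s22}
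Let $\gamma=e^ax$, and let $\fs$ be a Cartan subalgebra of $\fk(\gamma)$. Since $K$ is connected, $x$ and $\exp(\fs)$ lie in a common maximal torus. So we may assume $x\in T$ and $\fs\subset\ft$. Put $V=i\fs$ and $\delta_\gamma=\dim\ft-\dim\fs$. Let $\Psi$ be the set of roots $\alpha$ with $e^\alpha=1$ on $x\exp(V)$.

\begin{lem}\label{lem:roots}
We have $|\Psi\cap\Phi_n|-|\Psi\cap\Phi_c|=2\delta_\gamma$. If $a=0$, then $\delta_\gamma=0$. If $a\neq0$, then $\delta_\gamma\geq1$, and $e_\gamma=0$ unless $\delta_\gamma=1$. If $\delta_\gamma=1$, then $\Psi=\{\pm\beta\}$ with $\beta\in\Phi_n$ and $V=\beta^\perp$. In that case, an automorphism of $\fg_\bC$ commuting with $\Ad(x)$ and fixing $\fs$ maps $a$ to $|a|\hb$.
\end{lem}
\begin{proof}
Let $\fl\subset\fg$ be the centralizer of $x$ and $\fs$. It contains $\ft$ and $a$, and its root system is $\Psi$. The kernel of $\ad(a)$ in $\fl$ is the centralizer of $\fs$ in $\fz(\gamma)$. This is a Cartan subalgebra $\fb\oplus\fs$ of $\fz(\gamma)$, hence of $\fg$, with $a\in\fb\subset\fp$. So $\dim\fb=\delta_\gamma$. The operator $\ad(a)$ is symmetric and exchanges $\fl\cap\fp$ and $\fl\cap\fk$. Therefore
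\[
|\Psi\cap\Phi_n|-|\Psi\cap\Phi_c|-\dim\ft=\dim\fb-\dim\fs,
\]
which is the first claim. If $a=0$, then $\fs=\ft$. If $a\neq0$, the ranks of $\fg_\gamma$ and $\fk(\gamma)$ differ by $\delta_\gamma-1$. If $\delta_\gamma=1$, the roots in $\Psi$ vanish on the hyperplane $\fs$. Thus $\Psi=\{\pm\beta\}$, the root $\beta$ is noncompact, and $\fl=\fs\oplus\mathfrak{sl}_2(\bR)$. The semisimple elements $a$ and $|a|\hb$ of $\mathfrak{sl}_2(\bC)$ have the same norm, so an inner automorphism of this subalgebra maps one to the other.
\end{proof}

Assume now $\delta_\gamma\leq1$. If $a=0$, put $\Phi_0=\Phi$. If $a\neq0$, put $\Phi_0=\Phi\cap\beta^\perp$ and $\Phi_N=\{\alpha\in\Phi:\langle\alpha,\beta\rangle>0\}$, and use a positive system of the form $\Phi^+=\Phi_0^+\cup\Phi_N$. Since $\Phi_N$ is stable under $-s_\beta$, the half sum of $\Phi_0^+$ agrees with $\varrho$ on $V$.

By Lemma \ref{lem:roots}, $\Phi_0$ describes the action of $x$ and $\fs$ on $\fz_0$, and $\Phi_N$ describes their action on the sum $\fn$ of the positive eigenspaces of $\ad(a)$. The roots of $\fg_\gamma$ are $\Phi_\gamma=\{\alpha\in\Phi_0:e^\alpha(x)=1\}$. If $a\neq0$, then
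\begin{equation}\label{eq:D}
D_\gamma=e^{|a|\langle\varrho,\hb\rangle}\prod_{\alpha\in\Phi_N}\big(1-e^{-\alpha}(x)e^{-|a|\langle\alpha,\hb\rangle}\big),
\end{equation}
since the product is the positive number $\det(1-\Ad(\gamma^{-1}))|_\fn$. Set
\begin{gather*}
\varpi_\gamma=\prod_{\alpha\in\Phi_\gamma^+}\alpha,\qquad P_\gamma=\frac{\varpi_\gamma}{\varpi_\gamma(\partial)\varpi_\gamma},\qquad\Delta_\gamma=\prod_{\alpha\in\Phi_\gamma^+}(e^{\alpha/2}-e^{-\alpha/2}),\\
q_\gamma=\prod_{\alpha\in\Phi_0^+\setminus\Phi_\gamma}\big(1-e^{-\alpha}(x)\big),\qquad d_\gamma(\lambda)=\frac{\epsilon(\lambda)e^{\lambda-\varrho}(x)}{q_\gamma}.
\end{gather*}
The lowest Taylor term of $\Delta_\gamma$ is $\varpi_\gamma$. So for smooth $f$ on $V$,
\begin{equation}\label{eq:limit}
P_\gamma(\partial)(\Delta_\gamma f)(0)=f(0).
\end{equation}

\begin{prop}\label{prop:red}
Put $h_\gamma(t)=1$ if $a=0$, and $h_\gamma(t)=g_t(|a|)/D_\gamma$ if $\delta_\gamma=1$. Then
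\begin{multline}\label{eq:red}
O_\gamma(\tau,t)=\frac{e_\gamma h_\gamma(t)e^{-t|\varrho|^2/2}}{q_\gamma}\\
\times\int_V\frac{e^{\varrho(H)}\prod_{\alpha\in\Phi_0^+}(1-e^{-\alpha}(xe^H))}{\det(1-xe^H)|_{\fp_\gamma\oplus\fp_1}}\,\tau(xe^H)\,P_\gamma(-\partial)g_t(H)\,dH.
\end{multline}
\end{prop}
\begin{proof}
The polynomial $\varpi_\gamma$ is harmonic, so $\varpi_\gamma(-\partial)g_t=t^{-\deg\varpi_\gamma}\varpi_\gamma g_t$. Let $f$ be an invariant function of at most exponential growth on $\fk(\gamma)$. Weyl's integration formula, with $U=iH$, gives a constant $C$ independent of $f$ and $t$ such that
\begin{multline*}
(2\pi t)^{-\dim\fg_\gamma/2}\int_{\fk(\gamma)}\frac{\widehat A(i\ad U|_{\fp_\gamma})}{\widehat A(i\ad U|_{\fk(\gamma)})}f(U)e^{-|U|^2/2t}dU\\
=C\int_V\frac{\Delta_\gamma(H)f(iH)}{\det(1-e^H)|_{\fp_\gamma}}P_\gamma(-\partial)g_t(H)\,dH.
\end{multline*}
Take $f(U)=\det(1-e^{-iU})|_{\fp_\gamma}$ and let $t\to0$. The right-hand side tends to $C$ by \eqref{eq:limit}. By \eqref{eq:Bis} for the identity element and the Lie algebra $\fg_\gamma$, the left-hand side is $1+\mathcal O(t)$ times the pointwise supertrace of the heat kernel on forms. It tends to $e_\gamma$ by the local Gauss-Bonnet-Chern theorem. Hence $C=e_\gamma$. Finally, the square root in \eqref{eq:J} equals
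\[
q_\gamma^{-1}\prod_{\alpha\in\Phi_0^+\setminus\Phi_\gamma}e^{\alpha(H)/2}\big(1-e^{-\alpha}(xe^H)\big).
\]
Substituting this into \eqref{eq:Bis} gives \eqref{eq:red}.
\end{proof}

\begin{lem}\label{lem:den}
If $a=0$, then for every $\mu\in\ft_\bC$,
\begin{equation}\label{eq:den0}
\sum_{\lambda\in W\varrho}d_\gamma(\lambda)P_\gamma(\lambda+\mu)=1.
\end{equation}
If $\delta_\gamma=1$, then
\begin{equation}\label{eq:den1}
\sum_{\lambda\in W\varrho}d_\gamma(\lambda)P_\gamma(\lambda)e^{|a|\langle\lambda,\hb\rangle}=D_\gamma.
\end{equation}
\end{lem}
\begin{proof}
If $a=0$, the Weyl denominator formula shows that $\sum_\lambda d_\gamma(\lambda)e^{\lambda+\mu}=\Delta_\gamma f$ on $V$, with $f$ smooth and $f(0)=1$. If $\delta_\gamma=1$, the same formula at $xe^{H+|a|\hb}$ and \eqref{eq:D} show that $\sum_\lambda d_\gamma(\lambda)e^{|a|\langle\lambda,\hb\rangle}e^\lambda=\Delta_\gamma f$ on $V$, with $f(0)=D_\gamma$. In both cases we apply \eqref{eq:limit}.
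\end{proof}

\subsection{Evaluation of the orbital integrals}\label{s23}
For $\gamma=x$ elliptic and $(\beta,\lambda)\in\Phi_n\times W\varrho$, put
\begin{equation}\label{eq:Q}
\zeta=e^\beta(x),\quad\ell=|\beta|,\quad c=\langle\lambda,\hb\rangle,\quad Q(s)=P_\gamma\big(\lambda+(s-c)\hb\big).
\end{equation}
If $\zeta=1$, then $\beta\in\Phi_\gamma$, and the polynomial $Q$ is odd.

\begin{thm}\label{thm:orb}
If $\gamma$ is not elliptic, then $O_\gamma(\eta_\mu,t)=0$, and there are numbers $b_\omega(\gamma)$ such that
\begin{gather}
e^{tc_\omega^2/2}O_\gamma(\tau_\omega,t)=e_\gamma b_\omega(\gamma)\,g_t(|a|),\label{eq:hyp}\\
e_\gamma\sum_{\omega\in\Omega}b_\omega(\gamma)\big(e^{c_\omega|a|}-e^{-c_\omega|a|}\big)=e_\gamma.\label{eq:one}
\end{gather}
If $\gamma$ is elliptic, then
\begin{align}
O_\gamma(\eta_\mu,t)&=e^{t(|\mu|^2-|\varrho|^2)/2}\,\frac{e_\gamma}{q_\gamma}\sum_{w\in W_K}\det(w)e^{w\mu-\varrho}(x)P_\gamma(w\mu),\label{eq:elleta}\\
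e^{tc_\omega^2/2}O_\gamma(\tau_\omega,t)&=e_\gamma\sum_{(\beta,\lambda)\in\omega}d_\gamma(\lambda)\int_\bR\frac{e^{cy}}{1-\zeta e^{\ell y}}\,Q(-\partial_y)g_t(y)\,dy.\label{eq:ell}
\end{align}
\end{thm}
\begin{proof}
Assume first $a\neq0$. Let $y\in x\exp(V)$ be generic, so that $e^\alpha(y)=1$ only for $\alpha\in\Psi$. By Lemma \ref{lem:roots}, along a curve through $y$ in a regular direction, $D/\prod_{\Phi^+}(1-e^{-\alpha})$ vanishes to order $\delta_\gamma$. Hence $\eta_\mu$ vanishes on $x\exp(V)$. So does $\tau_\omega$ if $\delta_\gamma\geq2$. The integrand in \eqref{eq:Bis} is invariant, so the corresponding orbital integrals vanish. If $\delta_\gamma\geq2$, we put $b_\omega(\gamma)=0$; recall that $e_\gamma=0$ in this case.

Let $\delta_\gamma=1$. By the same count, only the terms of $\tau_\omega$ whose root is $\pm\beta$ contribute at $y$. As representations of $x$ and $\fs$, we have $\fp\simeq\bR a\oplus\fp_\gamma\oplus\fp_1\oplus\fn$. Removing two trivial weights from each side gives, at $y$,
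\[
\prod_{\alpha\in\Phi_n\setminus\{\pm\beta\}}(1-e^\alpha)=\det(1-y)|_{\fp_\gamma\oplus\fp_1}\prod_{\alpha\in\Phi_N\setminus\{\beta\}}(1-e^{-\alpha}).
\]
Therefore the term $(\beta,\lambda)$ equals
\begin{equation}\label{eq:term}
\det(1-y)|_{\fp_\gamma\oplus\fp_1}\,\frac{\epsilon(\lambda)e^{\lambda-\varrho}(y)}{\prod_{\alpha\in\Phi_0^+}(1-e^{-\alpha}(y))}.
\end{equation}
We have $(1-e^\beta)/(1-e^{-\beta})=-e^\beta$ and $e^\beta(y)=1$. So the term $(-\beta,\lambda)$ is the negative of \eqref{eq:term}, which is \eqref{eq:term} for $s_\beta\lambda$.

Put $\Lambda_\omega=\{\lambda:(\beta,\lambda)\in\omega\cup\iota\omega\}$. For $\lambda\in\Lambda_\omega$,
\[
\int_Ve^\lambda P_\gamma(-\partial)g_t=P_\gamma(\lambda)e^{t(|\varrho|^2-c_\omega^2)/2}.
\]
Thus \eqref{eq:red} gives \eqref{eq:hyp} with $b_\omega(\gamma)=D_\gamma^{-1}\sum_{\lambda\in\Lambda_\omega}d_\gamma(\lambda)P_\gamma(\lambda)$. The sets $\Lambda_\omega$ and $s_\beta\Lambda_\omega$, for $\omega\in\Omega$, partition $W\varrho$. Replacing $\lambda$ by $s_\beta\lambda$ changes the sign of $d_\gamma(\lambda)P_\gamma(\lambda)$. So \eqref{eq:one} follows from \eqref{eq:den1}.

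If $a=0$, the denominator in \eqref{eq:red} is $D(xe^H)$, and \eqref{eq:elleta} is immediate. For $\tau_\omega$, the term $(\beta,\lambda)$ leads to the integral of
\[
\frac{e^{\lambda(H)}}{1-\zeta e^{\beta(H)}}P_\gamma(-\partial)g_t(H).
\]
This function is smooth even if $\zeta=1$, because $\beta$ then divides $P_\gamma$. Write $H=H'+y\hb$ with $H'\perp\beta$. Integrating over $H'$ gives \eqref{eq:ell}.
\end{proof}

\section{Dynamical zeta functions}\label{S3}
We now turn to the zeta functions. Subsection \ref{s31} gives the continuation of the Selberg functions. Subsection \ref{s32} proves Theorem \ref{thm:1}, and subsection \ref{s33} treats the sign of the leading coefficient.

\subsection{Selberg zeta functions}\label{s31}
Put $\mathcal D=-s^{-1}d/ds$. For $s\gg1$ and a large integer $M$, we have
\begin{gather}
\int_0^\infty t^Me^{-ts^2/2}\Tr\big[e^{-tC_\tau/2}\big]dt=\sum_zm_\tau(z)\,\mathcal D^M\frac2{s^2+z},\label{eq:lap1}\\
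\int_0^\infty t^Me^{-ts^2/2}g_t(y)\,dt=\mathcal D^M\frac{e^{-s|y|}}s.\label{eq:lap2}
\end{gather}
By \eqref{eq:STF} and Theorem \ref{thm:orb}, $\Tr[e^{-tC_{\eta_\mu}/2}]=I(\mu)e^{t(|\mu|^2-|\varrho|^2)/2}$, where
\[
I(\mu)=\sum_{[\gamma]\in[\Gamma_e]}\frac{A_\gamma}{q_\gamma}\sum_{w\in W_K}\det(w)e^{w\mu-\varrho}(x)P_\gamma(w\mu).
\]
Comparing poles in \eqref{eq:lap1} shows that $I(\mu)=m_{\eta_\mu}(|\varrho|^2-|\mu|^2)$. In particular, $I(\mu)$ is an integer. For $(\beta,\lambda)\in\omega$, put $I_\omega(n)=\epsilon(\lambda)I(\lambda+n\beta)$. Then
\begin{equation}\label{eq:I}
I_\omega(n)=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{(\beta,\lambda)\in\omega}d_\gamma(\lambda)\,\zeta^n\,Q(c+n\ell)\in\bZ.
\end{equation}

For $\omega\in\Omega$, define
\[
Z_\omega(s)=\exp\Big(-\sum_{[\gamma]\in[\Gamma_+]}A_\gamma b_\omega(\gamma)e^{-sl_{[\gamma]}}\Big).
\]
By \eqref{eq:bound}, \eqref{eq:hyp} and \eqref{eq:lap2}, this series converges absolutely for $\mathrm{Re}\,s\gg1$. By \eqref{eq:one}, so does \eqref{eq:R}, and
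\begin{equation}\label{eq:RZ}
R_\rho(\sigma)=\prod_{\omega\in\Omega}\frac{Z_\omega(\sigma+c_\omega)}{Z_\omega(\sigma-c_\omega)}.
\end{equation}

With the notation \eqref{eq:Q}, set
\[
\cK_{\gamma,\beta}(s)=\lim_{k\to\infty}\sum_{|n|\leq k}\frac{\zeta^n}{s-n\ell},\qquad
\phi_{\gamma,\beta,\lambda}(s)=d_\gamma(\lambda)Q(s)\cK_{\gamma,\beta}(s-c).
\]
We have $\cK_{\gamma,\beta}(s+\ell)=\zeta\cK_{\gamma,\beta}(s)$ and $\cK_{\gamma,-\beta}(s)=-\cK_{\gamma,\beta}(-s)$. Also $d_\gamma(s_\beta\lambda)=-\zeta^{-2c/\ell}d_\gamma(\lambda)$. Therefore
\begin{equation}\label{eq:sym}
\phi_{\gamma,\beta,s_\beta\lambda}(s)=-\phi_{\gamma,\beta,\lambda}(s),\qquad\phi_{\gamma,-\beta,\lambda}(s)=-\phi_{\gamma,\beta,\lambda}(-s).
\end{equation}

\begin{thm}\label{thm:sel}
The function $Z_\omega$ extends meromorphically to $\bC$. Its divisor is
\begin{multline}\label{eq:div}
\sum_zm_{\tau_\omega}(z)\Big(\big[\sqrt{c_\omega^2-z}\,\big]+\big[-\sqrt{c_\omega^2-z}\,\big]\Big)\\
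+\sum_{n\geq1}I_\omega(-n)\,[c_\omega-n\ell_\omega]-\sum_{n\geq0}I_\omega(n)\,[-c_\omega-n\ell_\omega].
\end{multline}
The function $\Theta_\omega(s)=Z_\omega(s)/Z_\omega(-s)$ satisfies
\begin{equation}\label{eq:Theta}
\frac{\Theta_\omega'}{\Theta_\omega}=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{(\beta,\lambda)\in\omega\cup\iota\omega}\phi_{\gamma,\beta,\lambda}.
\end{equation}
\end{thm}
\begin{proof}
We multiply \eqref{eq:STF} for $\tau_\omega$ by $t^Me^{-t(s^2-c_\omega^2)/2}$ and integrate over $t>0$. By \eqref{eq:lap1}, the left-hand side becomes $\mathcal D^M[S(s^2)]$. Here $S$ is meromorphic on $\bC$, with simple poles at the points $c_\omega^2-z$ and residues $2m_{\tau_\omega}(z)$. By \eqref{eq:hyp} and \eqref{eq:lap2}, the non elliptic terms give $\mathcal D^M[Z_\omega'/(sZ_\omega)]$.

For large $M$ we may exchange the integrals in $t$ and $y$ in \eqref{eq:ell}. The integral there then gives
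\[
\int_\bR\frac{e^{cy}}{1-\zeta e^{\ell y}}\,\mathcal D^M\Big[\frac{Q(s\sgn y)e^{-s|y|}}s\Big]dy.
\]
We expand the fraction in geometric series for $y>0$ and for $y<0$. The result is $\mathcal D^M[E(s)/s]$, with
\begin{multline}\label{eq:E}
E(s)=\lim_{k\to\infty}\Big\{Q(-s)\sum_{n=0}^k\frac{\zeta^n}{s+c+n\ell}-Q(s)\sum_{n=1}^k\frac{\zeta^{-n}}{s-c+n\ell}\\
+1_{\zeta=1}\,Q(s)\sum_{n=1}^k\frac2{n\ell}\Big\}.
\end{multline}
The last term makes the limit exist when $\zeta=1$. It is harmless, since $Q(s)/s$ is then an even polynomial, which $\mathcal D^M$ annihilates.

The kernel of $\mathcal D^M$ consists of even polynomials. After changing $S$ by a polynomial, we obtain
\begin{equation}\label{eq:logder}
\frac{Z_\omega'}{Z_\omega}(s)=sS(s^2)-\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{(\beta,\lambda)\in\omega}d_\gamma(\lambda)E(s).
\end{equation}
By \eqref{eq:I} and \eqref{eq:E}, the right-hand side has simple poles, whose residues are the integers in \eqref{eq:div}. This proves the continuation and \eqref{eq:div}. Finally, \eqref{eq:E} gives
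\[
d_\gamma(\lambda)\big(E(s)+E(-s)\big)=-\phi_{\gamma,\beta,\lambda}(s)-\phi_{\gamma,\beta,\lambda}(-s).
\]
By \eqref{eq:sym}, $\phi_{\gamma,\beta,\lambda}(-s)=\phi_{\gamma,-\beta,s_\beta\lambda}(s)$. Since $sS(s^2)$ is odd, \eqref{eq:Theta} follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}\label{s32}
By \eqref{eq:RZ} and Theorem \ref{thm:sel}, $R_\rho$ is meromorphic on $\bC$, and
\[
R_\rho(\sigma)R_\rho(-\sigma)=\prod_{\omega\in\Omega}\frac{\Theta_\omega(\sigma+c_\omega)}{\Theta_\omega(\sigma-c_\omega)}.
\]
The poles of \eqref{eq:Theta} are real. So for $\mathrm{Im}\,\sigma>0$ this product is $e^{\mathcal L(\sigma)}$, where
\begin{equation}\label{eq:L}
\mathcal L(\sigma)=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{(\beta,\lambda)\in\cP}\int_{\sigma-c}^{\sigma+c}\phi_{\gamma,\beta,\lambda}(s)\,ds.
\end{equation}
By the first identity in \eqref{eq:sym}, and then by \eqref{eq:den0} with $\mu=\sigma\hb$,
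\begin{equation}\label{eq:Lprime}
\begin{aligned}
\mathcal L'(\sigma)&=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{\beta\in\Phi_n}\sum_{\lambda\in W\varrho}\phi_{\gamma,\beta,\lambda}\big(\sigma+\langle\lambda,\hb\rangle\big)\\
&=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{\beta\in\Phi_n}\cK_{\gamma,\beta}(\sigma).
\end{aligned}
\end{equation}

It remains to find the constant of integration. For $\mathrm{Im}\,s>0$, we have the classical expansion
\begin{equation}\label{eq:Four}
\cK_{\gamma,\beta}(s)=-\frac{\pi i}\ell1_{\zeta=1}-\frac{2\pi i}\ell\sum_{u>0,\ e^{2\pi iu}=\zeta}e^{2\pi ius/\ell}.
\end{equation}
Let $\sigma\to i\infty$ along the imaginary axis. The terms of \eqref{eq:L} with $\zeta\neq1$ tend to zero. Up to $o(1)$, each term with $\zeta=1$ is a constant multiple of $\int_{\sigma-c}^{\sigma+c}Q(s)ds$. This is an odd polynomial in $\sigma$, because $Q$ is odd. Hence $\mathcal L(\sigma)$ is an odd polynomial plus $o(1)$. By \eqref{eq:Lprime} and \eqref{eq:Four}, the constant is therefore zero in
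\[
\mathcal L(\sigma)=\sum_{[\gamma]\in[\Gamma_e]}A_\gamma\sum_{\beta\in\Phi_n}\Big(-\frac{\pi i\sigma}\ell1_{\zeta=1}-\sum_{u>0,\ e^{2\pi iu}=\zeta}\frac{e^{2\pi iu\sigma/\ell}}u\Big).
\]
Since $\zeta^\nu=1$, the expression in parentheses equals
\[
\sum_{n=0}^{\nu-1}\zeta^{-n}\Big(\log\big(1-e^{2\pi i(n\ell+\sigma)/\nu\ell}\big)-\frac{\pi i\sigma}{\nu\ell}\Big).
\]
We have $N_\ell(n)=N_\ell(-n)=N_\ell(\nu-n)$. Thus
\[
e^{\mathcal L(\sigma)}=\prod_\ell\prod_{n=0}^{\nu-1}\Big(-ie^{\pi in/\nu}\cdot2\sin\frac{\pi(n\ell+\sigma)}{\nu\ell}\Big)^{N_\ell(n)}.
\]
The phases for $n$ and $\nu-n$ have product $1$, and the phase for $n=\nu/2$ is $1$. Those for $n=0$ give $(-i)^{m\chi}$, because $\sum_\ell N_\ell(0)=m\chi$. This proves \eqref{eq:FE}. \qed

\medskip
Let $\mathcal T$ denote the right-hand side of \eqref{eq:tors}. We let $\sigma\to0$ in \eqref{eq:FE}, using $\sum_\ell\xi_\ell=\Tr^\fp[\Ad]$ and $\prod_{n=1}^{\nu-1}2\sin(\pi n/\nu)=\nu$. We find that $R_\rho$ has order $m\chi/2$ at zero, and that its leading coefficient satisfies
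\begin{equation}\label{eq:C2}
C_\rho^2=c_X^{2\chi}e^{-2\mathcal T}.
\end{equation}
The number $\mathcal T$ is real, since the $N_\ell(n)$ are integers. So $C_\rho$ is real.

\subsection{The sign of the leading coefficient}\label{s33}
\begin{prop}\label{prop:sign}
The sign of $C_\rho$ is $\prod_{\omega\in\Omega}(-1)^{m_{\tau_\omega}(0)}$.
\end{prop}
\begin{proof}
Elliptic elements have finite order, so $A_{\gamma^{-1}}=\overline{A_\gamma}$ for them. Replacing $x$ by $x^{-1}$ conjugates $d_\gamma(\lambda)$ and $\zeta$. Hence \eqref{eq:Theta} is real on $\bR$. Since $\Theta_\omega(0)=\pm1$, so is $\Theta_\omega$. We write \eqref{eq:RZ} as
\[
R_\rho(\sigma)=\prod_{\omega\in\Omega}\frac{Z_\omega(c_\omega+\sigma)}{Z_\omega(c_\omega-\sigma)}\,\Theta_\omega(c_\omega-\sigma).
\]
By \eqref{eq:div}, the quotient tends to $(-1)^{m_{\tau_\omega}(0)}$ as $\sigma\to0$. For small $\sigma>0$, the sign of $\Theta_\omega(c_\omega-\sigma)$ is given by the parity of the degree of \eqref{eq:div} on the interval $(-c_\omega,c_\omega)$. The first sum in \eqref{eq:div} contributes an even number. So it suffices to show that
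\begin{equation}\label{eq:even}
\sum_{\omega\in\Omega}\sum_{0<n<n_\omega}I_\omega(-n)\equiv0\pmod2.
\end{equation}

For a weight $\mu$, let $k(\mu)$ be the number of unoriented segments $[\lambda,s_\beta\lambda]$, with $\lambda\in W\varrho$ and $\beta\in\Phi_n$, which have $\mu\in\lambda+\bZ\beta$ as an interior point. We have $I(w\mu)=\pm I(\mu)$ for $w\in W_K$, and $I(\mu)=0$ if $\mu$ is $W_K$-singular. Modulo $2$, the sum \eqref{eq:even} is therefore $\sum k(\mu)I(\mu)$, taken over the regular $W_K$-orbits.

We claim that $k(\mu)$ is even. We may assume $\mu\notin W\varrho$, since interior points have norm less than $|\varrho|$. Choose $H\in i\ft$ with $\alpha(H)=0$ for compact simple roots and $\alpha(H)=1$ for noncompact ones. Then $\alpha(H)$ is odd exactly for $\alpha\in\Phi_n$. For $\Delta=\sum_\lambda\epsilon(\lambda)e^\lambda$, the Weyl denominator formula gives
\[
\sum_{\alpha\in\Phi^+}\alpha(H)\frac\Delta{1-e^{-\alpha}}=\partial_H\Delta+\varrho(H)\Delta.
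\]
The coefficient of $e^\mu$ on the right is zero. On the left it is $k(\mu)$ modulo $2$, because
\[
\frac\Delta{1-e^{-\alpha}}=\sum_{\langle\lambda,\alpha\rangle>0}\epsilon(\lambda)\big(e^\lambda+e^{\lambda-\alpha}+\dots+e^{s_\alpha\lambda+\alpha}\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pos}
If $\rho$ is unitary and $H^\cdot(Z,F)=0$, then $m_{\tau_\omega}(0)=0$ for all $\omega$. In particular, $C_\rho>0$.
\end{prop}
\begin{proof}
We follow the strategy of \cite[Section 8]{S18}. The space of $L^2$-sections of the flat bundle on $\Gamma\backslash G$ is a discrete sum of irreducible unitary representations. If $m_{\tau_\omega}(0)\neq0$, one of them has a Harish-Chandra module $\cV$ on which the Casimir vanishes and for which $\dim(\cV\otimes\tau_\omega)^K\neq0$.

Take $(\beta,\lambda)\in\omega$, and choose $\Phi^+$ so that $\beta$ is simple. Let $\fu$ be the sum of the root spaces for $\Phi^+\setminus\{\beta\}$. It is the nilradical of a parabolic subalgebra stable under the Cartan involution. By \eqref{eq:f} and Weyl's integration formula, for every $K$-type $\kappa$,
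\[
\dim(\kappa\otimes\tau_\omega)^K=\epsilon(\lambda)\int_T\kappa\,e^{\lambda-\varrho}\prod_{\alpha\in\Phi^+\setminus\{\beta\}}(1-e^\alpha).
\]
Consider the Hochschild-Serre spectral sequence for $\fu\cap\fk_\bC\subset\fu$. Its first page has finite dimensional $T$-weight spaces, by Kostant's theorem. It shows that $\epsilon(\lambda)\dim(\cV\otimes\tau_\omega)^K$ is the Euler characteristic of the $(\varrho-\lambda)$-weight space of $H_\cdot(\fu,\cV)$ (see \cite[Section 5.2]{V}). This weight space is therefore nonzero.

By the Casselman-Osborne theorem \cite[Section 3.1]{V}, if $\mu$ is a weight of $H_\cdot(\fu,\cV)$, then $\mu-\varrho$ agrees on $\ker\beta$ with a parameter of the infinitesimal character of $\cV$. So there is such a parameter of the form $-\lambda+(c_\omega+z)\hb$, with $z\in\bC$. The vanishing of the Casimir means $z^2=c_\omega^2$. The parameter is then $-\lambda$ or $-s_\beta\lambda$, and the infinitesimal character is the trivial one.

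An irreducible unitary representation with trivial infinitesimal character has nonzero $(\fg,K)$-cohomology, by Salamanca-Riba \cite{SR} and Vogan-Zuckerman \cite{VZ}. By Matsushima's formula \cite[Chapter VII]{BW}, this contradicts $H^\cdot(Z,F)=0$.
\end{proof}

\section{The Ray-Singer metric of the unit sphere bundle}\label{S4}
Our aim here is \eqref{eq:tors}. Subsection \ref{s41} recalls the equivariant theorem of Bismut and Zhang. Subsection \ref{s42} deduces a formula for sphere bundles, which is an equivariant case of the fibration formulas of \cite{LST,Ma}. Subsection \ref{s43} completes the proof of Theorem \ref{thm:2} and gives examples.

\subsection{Equivariant Milnor metrics}\label{s41}
Let a finite group $L$ act on a closed oriented odd dimensional manifold $M$, preserving the orientation. All components of the fixed point sets $M^g$ then have odd dimension. Let $F$ be an equivariant flat bundle with an invariant metric $g^F$. The invariant forms define a Ray-Singer metric on $\det H^\cdot(M,F)^L$. It does not depend on the chosen invariant metrics \cite[Theorem 0.1]{BZ}. For an effective action it is the Ray-Singer metric of the orbifold $L\backslash M$. The normalization of the $L^2$-product is irrelevant, since the Euler characteristic of $H^\cdot(M,F)^L$ is zero.

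Call an invariant Morse function \emph{stable} if the stabilizer of each critical point acts trivially on the negative space of the Hessian. On any closed $L$-manifold, stable functions exist, and each of them has an invariant gradient satisfying the Smale transversality condition \cite[Section 1]{BZ}. Indeed, the unstable manifold of a critical point $y$ consists of points with stabilizer exactly $L_y$, and stable manifolds contain the directions normal to $M^{L_y}$. So Smale's perturbation can be made inside $M^{L_y}$.

Let $f$ be stable. Across a critical value, the relative cohomology of the sublevel sets of $f$ is the sum of the spaces $F_y$, placed in degree $\ind(y)$. The long exact sequences and $g^F$ thus define a metric on $\det H^\cdot(M,F)^L$. It is the Milnor metric, since the Thom-Smale complex is filtered by the critical values. We use the following case of \cite[Theorem 0.2]{BZ}.

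\begin{thm}\label{thm:BZ}
Assume that $\theta_g=\Tr[g\,(g^F)^{-1}\nabla^Fg^F]$ vanishes on $M^g$ for all $g\in L$. Then the Ray-Singer metric equals the Milnor metric of any stable function.
\end{thm}

In the general theorem, the logarithm of the ratio of the two metrics is an average over $g$ of two terms. The first is an integral over $M^g$ which is linear in $\theta_g$. The second is a sum over the critical points in $M^g$, with the signs $(-1)^{\ind(f|_{M^g},y)}$. Its coefficients depend only on $\Tr^F[g]$, on the normal rotation angles, and on the signatures of the Hessian on the corresponding eigenspaces. For stable $f$ they are locally constant on $M^g$. The second term is then a combination of Euler characteristics of closed odd dimensional manifolds, and vanishes.

\subsection{Sphere bundles}\label{s42}
Let $g$ be a rotation of finite order of an even dimensional Euclidean space $V$, with unit sphere $S(V)$. Let $N$ be the number operator on forms, and set
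\[
\mathsf t(g|V)=\log\vol S(V)-\frac12\frac{d}{ds}\Big|_{s=0}\Tr_{\mathrm s}\big[gN(\Box^{S(V)})^{-s}\big],
\]
where the kernel of $\Box^{S(V)}$ is omitted.

Let $Y$ be a closed oriented even dimensional manifold, and let $E$ be an oriented Euclidean bundle of positive even rank on $Y$. Let $L$ act on both, preserving the metric and the orientations. Let $F$ be an equivariant flat bundle on $Y$, and let $p:M=S(E)\to Y$ be the sphere bundle. As in \eqref{eq:gysin}, the Gysin sequence defines $\one\in\det H^\cdot(M,F)^L$ up to sign.

\begin{prop}\label{prop:sphere}
We have
\begin{equation}\label{eq:sphere}
\log\|\one\|^\RS=\frac1{|L|}\sum_{g\in L}\sum_{Y'\subset Y^g}\chi(Y')\Tr^F[g]\,\mathsf t(g|E).
\end{equation}
\end{prop}
\begin{proof}
If $Y$ is a point, the $L^2$-norm of $\one$ is $\vol S(E)$ raised to the power $\dim F^L$. So \eqref{eq:sphere} holds by the definition of $\mathsf t$.

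In general, both sides of \eqref{eq:sphere} are additive in $F$. They are also unchanged when $F$ is replaced by $\overline F{}^*$. For the right-hand side this is clear. For the left-hand side, the Hodge star on the odd dimensional manifold $M$ identifies the two Ray-Singer metrics, and Poincar\'e duality identifies one Gysin sequence with the conjugate dual of the other, up to signs. We may therefore replace $F$ by $F\oplus\overline F{}^*$. We give it the sum of an invariant metric on $F$ over $Y$ and of the dual metric. Then $\theta_g=0$, and Theorem \ref{thm:BZ} applies.

Let $\varphi$ be a stable function on $Y$. Choose regular values $a_0<a_1<\cdots<a_k$, with exactly one critical value between consecutive ones and none outside. For each critical point $y$ we make the following choices, equivariantly:
\begin{itemize}
\item a small ball around $y$ avoiding the levels $a_i$, with an isometric trivialization of $E$ over it;
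\item a cut-off function $0\leq\psi_y\leq1$, supported in this ball and equal to $1$ near $y$;
\item an $L_y$-invariant stable function $h_y\geq0$ on $S(E_y)$.
\end{itemize}
For small $\varepsilon>0$, put $f=\varphi\circ p+\varepsilon\sum_y\psi_yh_y$. Its critical points are the pairs $(y,z)$ with $z$ critical for $h_y$, and $f$ is stable. Also $M_i=\{f\leq a_i\}$ is the preimage of $Y_i=\{\varphi\leq a_i\}$.

The long exact sequences give
\[
\det H^\cdot(M,F)^L\simeq\bigotimes_i\det H^\cdot(M_i,M_{i-1};F)^L,
\]
and the Milnor metric is the product of the relative Milnor metrics. Moreover, $\one=\pm\bigotimes_i\one_i$, where $\one_i$ is defined by the Gysin sequence over $(Y_i,Y_{i-1})$. To see this, filter the cochains of the disc bundle, of $M$, and of the pair by the $Y_i$. The Thom isomorphism respects the filtration, and determinants are multiplicative in filtered exact sequences \cite[Section 3]{Mi}.

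For $y\in Y_i\setminus Y_{i-1}$ critical, let $\mathbb D_y$ be the unstable disc of $y$, descending to the level $a_{i-1}$. The group $L_y$ acts trivially on it. Extend the trivialization of $E$ over $\mathbb D_y$. The inclusion
\[
\coprod_y(\mathbb D_y,\partial\mathbb D_y)\times S(E_y)\to(M_i,M_{i-1})
\]
induces an isomorphism in cohomology, compatible with the Gysin sequences. For $b\geq0$, it maps $\mathbb D_y\times\{h_y\leq b\}$ into $\{f\leq\varphi(y)+\varepsilon b\}$. So it respects the filtrations by critical values, and on the graded pieces it identifies the spaces $F_y$ attached to the points $(y,z)$.

Hence the Milnor norm of $\one$ is a product over the $L$-orbits of critical points $y$. The factor for $y$ is the Milnor norm of $\one$ for $(S(E_y),L_y,F_y,h_y)$, raised to the power $(-1)^{\ind(y)}$. We apply Theorem \ref{thm:BZ} on each sphere and use the case of a point. This gives
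\[
\log\|\one\|^\RS=\frac1{|L|}\sum_{g\in L}\ \sum_{y\in Y^g\text{ critical}}(-1)^{\ind(y)}\Tr^{F_y}[g]\,\mathsf t(g|E_y).
\]
By stability, $\ind(y)$ is also the index of $\varphi|_{Y^g}$ at $y$. Summing over each component $Y'$ gives \eqref{eq:sphere}.
\end{proof}

The equivariant torsion of spheres was computed by Ray \cite{Ray} and K\"ohler \cite{Ko}. The form we need follows quickly from Proposition \ref{prop:sphere}.

\begin{prop}\label{prop:t}
If $g^\nu=1$, then
\begin{equation}\label{eq:t}
\mathsf t(g|V)=\frac12\sum_{n=1}^{\nu-1}\big(\dim V-\Tr^V[g^n]\big)\log\Big(2\sin\frac{\pi n}\nu\Big).
\end{equation}
\end{prop}
\begin{proof}
Let first $V=\bC$, let $L$ be the group of $\nu$-th roots of unity, and let $F$ be the character $\zeta\mapsto\zeta^n$. The invariant forms are the forms on a circle of length $2\pi/\nu$ with holonomy $e^{\pm2\pi in/\nu}$. The determinant of the Laplacian is $4\sin^2(\pi n/\nu)$ for $0<n<\nu$, and $(2\pi/\nu)^2$ for $n=0$. Hence
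\[
\frac1\nu\sum_{\zeta\in L}\zeta^n\,\mathsf t(\zeta|\bC)=
\begin{cases}-\log(2\sin(\pi n/\nu)),&0<n<\nu,\\ \log\nu,&n=0.\end{cases}
\]
Fourier inversion gives \eqref{eq:t} in this case.

In general, choose a complex structure on $V$ for which $g$ is unitary, and let $L$ be the group generated by $g$. The sphere $S(V)$ is a sphere bundle over a point. It is also the circle bundle of the tautological line on the projective space $\mathbf P(V)$. The two elements $\one$ agree up to sign, since both generate $\det H^\cdot(S(V),\bZ)$. We compare the two instances of \eqref{eq:sphere} for every character $F$ of $L$. The components of $\mathbf P(V)^g$ are the spaces $\mathbf P(V_\zeta)$, where $V_\zeta$ runs over the eigenspaces of $g$. Fourier inversion on $L$ gives
\[
\mathsf t(g|V)=\sum_\zeta\dim_\bC(V_\zeta)\,\mathsf t(\zeta|\bC),
\]
and \eqref{eq:t} follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:2}}\label{s43}
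Apply Proposition \ref{prop:sphere} to $Y=\Gamma'\backslash X$, $L=\Gamma/\Gamma'$ and $E=TY$. Since $G$ is connected, $L$ preserves the orientation. By \eqref{eq:cells} and \eqref{eq:t}, we get \eqref{eq:tors}.

If $\delta(G)\neq0$, all $A_\gamma$ vanish, so $R_\rho=1=\|\one\|^\RS$ and there is nothing more to prove. If $\delta(G)=0$, then \eqref{eq:lead} follows from \eqref{eq:C2} and \eqref{eq:tors}. When $H^\cdot(Z,F)=0$ we have $\chi=0$, and we get \eqref{eq:fried}. The last assertion is Proposition \ref{prop:pos}. \qed

\begin{exa}\label{ex:1}
Let $\Gamma$ be the Fuchsian triangle group with generators $c_1,c_2,c_3$ of orders $p,p,q$, where $2/p+1/q<1$. Let $\zeta\neq1$ be a $p$-th root of unity, and put $\rho(c_1)=\zeta$, $\rho(c_2)=\zeta^{-1}$, $\rho(c_3)=1$. Then $H^0=H^2=0$ and $\chi=0$, so $\rho$ is acyclic. By \eqref{eq:cells} and Theorem \ref{thm:2}, $R_\rho(0)=|1-\zeta|^2/q$, in agreement with \cite{F86b,BFS}.

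Now multiply $Z$ by a compact even dimensional locally symmetric manifold $Z'$. The pull-back of $F$ is acyclic, and the zeta value becomes $(|1-\zeta|^2/q)^{\chi(Z')}$. So values different from $1$ occur in every even dimension.
\end{exa}

\section{A counterexample in dimension three}\label{S5}
This section proves Theorem \ref{thm:3}. We bound the torsion in subsection \ref{s51}, and we study the zeta function in subsection \ref{s52}.

\subsection{Characters close to the trivial one}\label{s51}
By a theorem of Myers \cite{My}, every closed oriented $3$-manifold is homology cobordant to a hyperbolic one. Applying this to the $3$-torus, we get a closed oriented hyperbolic $3$-manifold $Z$ whose cohomology ring is the exterior algebra of $H^1(Z,\bC)\simeq\bC^3$. For a complex harmonic $1$-form $z$, let $F_z$ be the trivial line bundle with the flat connection $d_z=d+z\wedge$, and let $\rho_z$ be its holonomy.

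\begin{prop}\label{prop:bdd}
For small $z\neq0$, the bundle $F_z$ is acyclic, and $T(Z,F_z)$ stays in a compact subset of $(0,\infty)$.
\end{prop}
\begin{proof}
We use the trivial metric on $F_z$. Let $\Pi_z$ be the spectral projection of $(d_z+d_z^*)^2$ onto the eigenvalues which tend to zero with $z$. It is smooth in $z$ and commutes with $d_z$. For harmonic forms $u,v$,
\[
\langle d_z\Pi_zu,\Pi_zv\rangle=\langle z\wedge u,\Pi_zv\rangle=\langle z\wedge u,v\rangle+\mathcal O(|z|^2).
\]
In a smooth orthonormal frame of the range of $\Pi_z$, the operator $d_z/|z|$ therefore differs by $\mathcal O(|z|)$ from the cup product with $z/|z|$. The latter is a Koszul differential, so it is exact. Hence $F_z$ is acyclic, and the small eigenvalues are comparable to $|z|^2$. There are $1,3,3,1$ of them in degrees $0,1,2,3$. Their contribution to $T(Z,F_z)$ is comparable to $|z|^{-3+6-3}=1$. The contribution of the other eigenvalues is continuous and positive at $z=0$.
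\end{proof}

\subsection{The proof of Theorem \ref{thm:3}}\label{s52}
Let $\Box_z^i$ be the flat Laplacian on $i$-forms. It is given locally by $e^{-h}\Box e^h$ with $dh=z$, and it commutes with $d_z$. It depends holomorphically on $z$ and has a fixed principal symbol. So the regularized determinant $D_i(s,z)=\det(s+\Box_z^i)$ is holomorphic in $(s,z)$. Its zeros in $s$ are the negatives of the eigenvalues, counted with algebraic multiplicity.

The determinant formula for hyperbolic $3$-manifolds (\cite[Section 4]{M20}, where the zeta function is the inverse of ours) states that
\begin{equation}\label{eq:det3}
R_{\rho_z}(\sigma)=e^{P(\sigma)}\frac{D_1(\sigma^2,z)}{D_0(\sigma^2,z)\,D_0(\sigma^2+2\sigma,z)\,D_0(\sigma^2-2\sigma,z)},
\end{equation}
with $P$ an odd polynomial.

For small $z$, the operator $\Box_z^0$ has one small eigenvalue $\mu_0(z)$, which is holomorphic in $z$. The operator $\Box_z^1$ has three small eigenvalues. For $z\neq0$, one of them is $\mu_0(z)$, because $d_z$ is injective on functions by Proposition \ref{prop:bdd}. Call the other two $\mu_1,\mu_2$. They tend to zero with $z$. By the Weierstrass preparation theorem,
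\[
D_0=(s+\mu_0)U_0(s,z),\qquad D_1=(s+\mu_0)(s+\mu_1)(s+\mu_2)U_1(s,z),
\]
with $U_0,U_1$ holomorphic and nonzero near $(0,0)$.

We have $\mu_0(0)=0$, and a holomorphic function of three variables has no isolated zero. So there are $z_j\neq0$ tending to zero with $\mu_0(z_j)=0$. For these, \eqref{eq:det3} becomes
\[
R_{\rho_{z_j}}(\sigma)=\frac{(\sigma^2+\mu_1)(\sigma^2+\mu_2)}{\sigma^2(\sigma^2-4)}\,\widetilde U_j(\sigma),
\]
where $\widetilde U_j$ is holomorphic near zero. The values $\widetilde U_j(0)=U_1(0,z_j)/U_0(0,z_j)^3$ are nonzero and bounded.

If $\mu_1\mu_2\neq0$, the zeta function has a double pole at zero. Otherwise it is regular there, with value $-(\mu_1+\mu_2)\widetilde U_j(0)/4$, and this quantity tends to zero as $j\to\infty$. Passing to a subsequence and using Proposition \ref{prop:bdd}, we obtain Theorem \ref{thm:3}. \qed

\end{document}
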